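\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\md}{\underline{d}}
\newcommand{\me}{\underline{e}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Pic}{\operatorname{Pic}}

\title{The dimension of special loci on stable curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the largest dimension of a Brill Noether locus $W^r_{\md}(X)$ among all stable curves $X$ of genus $g\geq 3$ and all semistable multidegrees $\md$ of total degree $d$, for every $d$ and $r$. For $r=0$ and $1\le d\le g-1$ it is $g-\lceil (g-1+d)/2d\rceil$, which is the optimal form of a bound of Christ. We also list the irreducible components of the effective locus, with their dimensions, for every multidegree on a nodal curve. Finally, for effective semistable multidegrees we show that a component of expected dimension exists if $g-4\le d\le g-1$. Contrary to an earlier claim, it need not exist if $1\le d\le g-5$ and $g\geq 11$.
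\end{abstract}

\maketitle

\section{Introduction}

On a smooth curve of genus $g$, the effective line bundles of degree $0\le d\le g-1$ form an irreducible variety of dimension $d$. On a reducible stable curve $X$ one has to fix a multidegree $\md$, and the loci to consider are
\[
W^r_{\md}(X)=\left\{[L]\in\Pic^{\md}(X)\mid h^0(X,L)\geq r+1\right\}.
\]
The \emph{effective locus} $W_{\md}(X)=W^0_{\md}(X)$ may then be empty, have components of different dimensions, or fill $\Pic^{\md}(X)$. It is natural to ask how large these loci can be when $\md$ is \emph{semistable}, that is, when it occurs in Caporaso's compactified Jacobian \cite{Cap94}.

In degree $g-1$, Beauville \cite[Lemma 2.1]{Bea} proved that $W_{\md}(X)$ is a proper subset exactly for semistable $\md$. Its components in that degree were studied by Caporaso \cite{Cap09} and by Coelho and Esteves \cite{CE}. For semistable $\md$ of total degree $d\le g-2$, Christ \cite[Theorem 1.2]{Chr} proved that
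\[
\dim W_{\md}(X)\le g-2,
\]
and gave examples in which the expected dimension $d$ is exceeded. The same theorem asserts that there is a component of dimension $d$ if $\md$ is also effective.

Among related results, there is a Martens theorem for binary curves \cite{Cap10}, and there are Clifford inequalities under various hypotheses \cite{Cap11, Chr2}. Abreu and Pagani \cite{AP} study when the universal effective locus has the expected codimension. Effective loci of effective multidegrees also appear in the recent work of Podelski \cite{Pod}.

\subsection{Results}
Our main result is the optimal bound for every degree and rank. Let $1\le d\le g-1$ and put $s=g-1-d$. If $s>0$, write $d=bs+t$ with integers $b\geq 0$ and $1\le t\le s$, and set
\begin{equation}\label{eq:kappa}
q=\left\lceil\frac{s}{2t}\right\rceil,\qquad \kappa=1+\frac{q}{bq+1}.
\end{equation}
If $s=0$, set $\kappa=1$.

\begin{thm}\label{thm:main1}
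Let $g\geq 3$, $1\le d\le g-1$ and $r\geq 0$, and put
\[
D(g,d,r)=\max\left\{g-\lceil (r+1)\kappa\rceil,\ d-r\right\}.
\]
For every stable curve $X$ of genus $g$ and every semistable multidegree $\md$ of total degree $d$,
\[
\dim W^r_{\md}(X)\le D(g,d,r),
\]
and the locus is empty if $D(g,d,r)<0$. Whenever $D(g,d,r)\geq0$, equality holds for some $X$ and $\md$.
\end{thm}

See Propositions~\ref{prop:upper} and \ref{prop:sharp}. The degrees $d\le 0$ are covered by \cite{Cap11}, and the degrees $d\geq g$ reduce to the others via $L\mapsto\omega_X\otimes L^{-1}$. The bound also holds on the boundary of the compactified Jacobian, by Remark~\ref{rmk:sheaves}.

We have $\lceil\kappa\rceil=1+\lceil s/2d\rceil$: this is clear if $s=0$ or $b=0$, and both sides equal $2$ otherwise. So the case $r=0$ reads as follows.

\begin{cor}
For $g\geq 3$ and $1\le d\le g-1$, the largest dimension of $W_{\md}(X)$, with $X$ stable of genus $g$ and $\md$ semistable of total degree $d$, is
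\[
g-\left\lceil\frac{g-1+d}{2d}\right\rceil .
\]
In particular, it equals $g-2$ if and only if $(g-1)/3\le d\le g-2$.
\end{cor}

Next, we describe the effective locus of an individual curve, with no stability hypothesis. For a subcurve $Y\subset X$ and $[L]\in \Pic^{\md}(X)$, let $L^Y=L|_Y(-Y\cap Y^c)$. We write $\md^Y$ for its multidegree and $\chi(Y)$ for its Euler characteristic, and $\gamma(Y)$ for the number of connected components of $Y$. We call a non-empty subcurve $Y$ \emph{admissible} if
\begin{itemize}
\item[(a)] $\md^Y$ is effective;
\item[(b)] $\gamma(T)+\chi(\overline{Y\setminus T})\le 1$ for all subcurves $T\subset Y$;
\item[(c)] $\chi(Z)\le\chi(Y)$ for all subcurves $Z\supset Y$.
\end{itemize}
These conditions involve only $\md$ and the weighted dual graph. If (a) holds, let $W_{\md,Y}(X)$ be the locus of those $L$ for which $L^Y$ lies in the closure of the image of the rational Abel map of $Y$.

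\begin{thm}\label{thm:main2}
Let $X$ be a connected nodal curve and $\md$ any multidegree. If $\chi(Y)>0$ for some subcurve $Y$, then $W_{\md}(X)=\Pic^{\md}(X)$. Otherwise $Y\mapsto W_{\md,Y}(X)$ is a bijection from the admissible subcurves to the irreducible components of $W_{\md}(X)$, and $W_{\md,Y}(X)$ has dimension $g-1+\chi(Y)$.
\end{thm}

See Theorem~\ref{thm:components}. The loci $W_{\md,Y}(X)$, and the fact that they cover $W_{\md}(X)$, are due to Coelho and Esteves \cite[Proposition 2.1]{CE}. What we add is the determination of those that are components.

This allows us to revisit the second assertion of \cite[Theorem 1.2]{Chr}, which turns out to hold only in a restricted range of degrees.

\begin{thm}\label{thm:main3}
Let $1\le d\le g-1$.
\begin{enumerate}
\item If $d\geq g-4$, then $W_{\md}(X)$ has an irreducible component of dimension $d$ for every stable curve $X$ of genus $g$ and every effective semistable $\md$ of total degree $d$.
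\item If $d\le g-5$ and $(g,d)\neq(8,3),(9,3),(10,4)$, then there are such $X$ and $\md$ for which all components of $W_{\md}(X)$ have dimension greater than $d$.
\end{enumerate}
\end{thm}

See Propositions~\ref{prop:expected} and \ref{prop:counter}. We do not decide the three excluded pairs. Example~\ref{ex:genus6} is a counterexample that can be checked by hand, and Remark~\ref{rmk:gap} locates the gap in the earlier argument.

\subsection{Structure of the paper}
After fixing conventions in Section~\ref{sec:notation}, we study sections with prescribed support in Section~\ref{sec:support}. The dimension estimate in Subsection~\ref{subsec:full} underlies all three theorems. Section~\ref{sec:bound} contains the proof of Theorem~\ref{thm:main1}, and Section~\ref{sec:components} that of Theorem~\ref{thm:main2}. Theorem~\ref{thm:main3} is proved in Section~\ref{sec:expected}.

\section{Notations and Conventions}\label{sec:notation}

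The ground field $K$ is algebraically closed, of any characteristic. Curves are projective and nodal. The curve $X$ is connected of arithmetic genus $g$, unless we say otherwise, and has irreducible components $X_v$. It is \emph{stable} if $\omega_X$ is ample.

A \emph{subcurve} is a union of irreducible components, possibly empty or disconnected. For subcurves $Y,Z$ we put $Y-Z=\overline{Y\setminus Z}$ and $Y^c=X-Y$, and we write $Y\wedge Z$ for the union of their common components. We set
\[
g(Y)=1-\chi(\cO_Y),\qquad k_Y=|Y\cap Y^c|,\qquad w_Y=\deg\omega_X|_Y=2g(Y)-2+k_Y.
\]
A \emph{tail} is a subcurve with $k_Y=1$. The \emph{support} of a section of a line bundle is the union of the components on which it is not identically zero. The support is \emph{full} if it is the whole curve.

For a multidegree $\md$ we write $d$ for its total degree and $d_Y$ for its total degree on $Y$. We always put $s=g-1-d$. If $\md$ is \emph{effective}, that is, non-negative on all components, then $A_{\md}(X)\subset\Pic^{\md}(X)$ denotes the \emph{closure} of the set of line bundles $\cO_X(p_1+\dots+p_d)$ of multidegree $\md$ with all $p_i$ smooth points. It is irreducible.

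Restriction makes $\Pic^{\md}(X)$ a torus torsor over $\Pic^{\md|_Y}(Y)\times\Pic^{\md|_{Y^c}}(Y^c)$. Hence
\[
\pi_Y\colon\Pic^{\md}(X)\to\Pic^{\md^Y}(Y),\qquad [L]\mapsto[L^Y],
\]
is smooth and surjective with irreducible fibers, and taking preimages preserves irreducibility and codimension. In this notation $W_{\md,Y}(X)=\pi_Y^{-1}(A_{\md^Y}(Y))$.

Statements in \cite{Chr} and \cite{CE} are quoted from the arXiv versions.

\section{Sections supported on subcurves}\label{sec:support}

In this section, we express semistability in terms of the function $\chi$, estimate the loci of line bundles that have a section with given support, and compute the number of sections of general line bundles.

\subsection{Euler characteristics and semistability}
The sheaf $L^Y$ is the kernel of $L\to L|_{Y^c}$. So $H^0(L^Y)$ is the space of sections of $L$ with support in $Y$. Its degree and Euler characteristic are
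\[
\deg L^Y=d_Y-k_Y,\qquad \chi(Y)=d_Y-\frac{k_Y}{2}-\frac{w_Y}{2}.
\]
In particular $\chi(\emptyset)=0$ and $\chi(X)=-s$. For $Z\subset Y$ we have $(L^Y)^Z=L^Z$.

The quotient of $L^Y$ by $\bigoplus_{X_v\subset Y}L^{X_v}$ has length one at each node joining two different components of $Y$, and vanishes elsewhere. Counting these nodes gives
\begin{equation}\label{eq:supermodular}
\chi(Y\cup Z)+\chi(Y\wedge Z)=\chi(Y)+\chi(Z)+|(Y-Z)\cap(Z-Y)|.
\end{equation}

A multidegree $\md$ on a stable curve is \emph{semistable} if for all subcurves $Y$
\begin{equation}\label{eq:basic}
\left|d_Y-\frac{d\,w_Y}{2g-2}\right|\le\frac{k_Y}{2}.
\end{equation}

\begin{lma}\label{lma:semistable}
If $\md$ is semistable, then for every subcurve $Y$
\[
\chi(Y)\le-\frac{s\,w_Y}{2g-2}\qquad\text{and}\qquad s\left(\deg L^Y+\frac{k_Y}{2}\right)\le-d\,\chi(Y).
\]
In particular, for $Y\neq\emptyset$ we have $\chi(Y)\le0$ if $s=0$, and $\chi(Y)\le-1$ if $s>0$.
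\end{lma}

\begin{proof}
The first inequality is the upper bound on $d_Y$ in \eqref{eq:basic}. The second follows from it by substituting $w_Y/2=\deg L^Y+k_Y/2-\chi(Y)$ and $g-1=d+s$. The last claim holds since $w_Y>0$.
\end{proof}

Our examples will be of compact type, where semistability is easy to check.

\begin{lma}\label{lma:tails}
Let $X$ be stable of compact type. Suppose that at each node one of the two tails, say $T$, satisfies
\begin{equation}\label{eq:tail}
s\left(d_T-\tfrac12\right)\le d\,\big(g(T)-d_T\big)\le s\left(d_T+\tfrac12\right)+d.
\end{equation}
Then $\md$ is semistable. If $d,s\geq 0$, then \eqref{eq:tail} holds for a tail of genus $1$ and degree $0$.
\end{lma}

\begin{proof}
Condition \eqref{eq:tail} is a rearrangement of \eqref{eq:basic} for $T$. The quantity $d_Y-dw_Y/(2g-2)$ is additive over irreducible components and vanishes for $Y=X$. Hence \eqref{eq:basic} holds for all tails. It then holds for connected $Y$, since $Y^c$ is a disjoint union of $k_Y$ tails. Summing over connected components gives it for all $Y$. The last claim is immediate.
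\end{proof}

\subsection{Sections of full support}\label{subsec:full}
Let $Y$ be a possibly disconnected curve, $\me$ a multidegree on it, and $\chi$ the Euler characteristic of the line bundles of this multidegree. Pushing forward a Poincar\'e bundle gives a map $u\colon E_0\to E_1$ of vector bundles on $\Pic^{\me}(Y)$, with $\operatorname{rk}E_0-\operatorname{rk}E_1=\chi$, whose kernel at $[M]$ is $H^0(M)$. By the usual bound for degeneracy loci,
\begin{equation}\label{eq:determinantal}
\text{if $\chi\le 0$, then each component of $W_{\me}(Y)$ has codimension at most $1-\chi$.}
\end{equation}
See \cite[Chapters II and IV]{ACGH} and \cite[Section 3.2]{Chr}.

\begin{prop}\label{prop:full}
Let $Y$ be connected, let $\me$ have total degree $e$, and let $n\geq 1$. Let $R_n\subset\Pic^{\me}(Y)$ be the set of line bundles that have a section of full support and satisfy $h^0\geq n$.
\begin{enumerate}
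\item If $R_1\neq\emptyset$, then $\me$ is effective and $R_1\subset A_{\me}(Y)$.
\item If $R_n\neq \emptyset$, then $\dim R_n\le e+1-n$. In particular $n\le e+1$.
\item If $\me$ is effective and a general $[M]\in A_{\me}(Y)$ has $h^0(M)=n$, then $A_{\me}(Y)$ has dimension $e+1-n$, that is, codimension $h^1(M)$.
\end{enumerate}
\end{prop}

\begin{proof}
A section of full support forces $\me$ to be effective. Let $\Sigma$ be the set of pairs $(M,\sigma)$ in the total space of $E_0$ such that $u(\sigma)=0$ and $\sigma$ has full support. It is open in the zero locus of $u$. So each of its components has dimension at least $g(Y)+\chi=e+1$.

For a set $S$ of nodes of $Y$, let $\Sigma_S\subset\Sigma$ be the locus where $S$ is exactly the set of nodes at which $\sigma$ vanishes. Let $\nu\colon Y_S\to Y$ be the normalization at $S$. For $(M,\sigma)\in\Sigma_S$, the divisor $\Delta$ of $\nu^*\sigma$ lies in the smooth locus of $Y_S$ and contains the $2|S|$ points over $S$. It therefore depends on at most $e-2|S|$ parameters. Given $\Delta$, the line bundle $M$ lies in the fiber of $\nu^*$ over $\cO_{Y_S}(\Delta)$, which has dimension $|S|+1-\gamma(Y_S)$. Given $\Delta$ and $M$, the section $\sigma$ is determined up to $\gamma(Y_S)$ scalars. Hence
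\[
\dim\Sigma_S\le e+1-|S|.
\]
It follows that $\Sigma$ has pure dimension $e+1$ and that $\Sigma_\emptyset$ is dense in it. As $\Sigma_\emptyset$ maps to $A_{\me}(Y)$, we get (1).

A non-empty fiber of $\Sigma\to\Pic^{\me}(Y)$ is open in $H^0(M)$, which gives (2). Finally, the rational Abel map has an irreducible source of dimension $e$, and its non-empty fibers are finite over open subsets of $\mathbb P H^0(M)$. This gives (3).
\end{proof}

\begin{cor}\label{cor:codim}
Let $Y\subset X$ be a non-empty subcurve. The set of $[L]\in\Pic^{\md}(X)$ that have a section with support $Y$ and satisfy $h^0(L^Y)\geq n$ has codimension at least $n-\chi(Y)$.
\end{cor}

\begin{proof}
Let $Y_i$ be the connected components of $Y$, and fix one of the finitely many possibilities for the numbers $n_i=h^0(L^{Y_i})$. By Proposition~\ref{prop:full}(2), $L^{Y_i}$ lies in a subset of codimension at least $n_i-\chi(Y_i)$. The target of $\pi_Y$ is the product of the $\Pic^{\md^{Y_i}}(Y_i)$, so these codimensions add up.
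\end{proof}

\subsection{General line bundles}
We use Rado's theorem on independent transversals, in its defect form \cite{Rad, Per}. Let $S_1,\dots,S_N$ be non-empty subsets of a finite-dimensional vector space. Then the largest rank of a family $(x_j)$ with $x_j\in S_j$ is the minimum of $\dim\langle\bigcup_{j\in J}S_j\rangle+N-|J|$ over $J\subset\{1,\dots,N\}$.

\begin{prop}\label{prop:general}
Let $X$ be a possibly disconnected curve. Let $T$ range over its subcurves.
\begin{enumerate}
\item A general $[L]\in\Pic^{\md}(X)$ has $h^0(L)=\max_T\chi(T)$.
\item If $\md$ is effective, a general $[M]\in A_{\md}(X)$ has
\[
h^1(M)=\max_T\left(h^1(\cO_T)-d_T\right),\qquad h^0(M)=\max_T\left(\gamma(T)+\chi(T^c)\right).
\]
\end{enumerate}
\end{prop}

Part (1) contains \cite[Lemma 2.1]{Bea}.

\begin{proof}
Let $F$ be a line bundle, $\me$ an effective multidegree, and $\Delta$ a general sum of smooth points of multidegree $\me$. Apply Rado's theorem in $H^0(F)^*$, taking $e_{X_v}$ copies of the set of evaluations at smooth points of $X$ lying on $X_v$. Adding to $J$ a further copy of a set already used does not change the span. So it suffices to consider those $J$ that consist of all indices belonging to a subcurve $T^c$. The evaluations on $T^c$ have common kernel $H^0(F^T)$, and we obtain
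\begin{equation}\label{eq:rado}
h^0(F(-\Delta))=\max_T\left(h^0(F^T)-e_T\right).
\end{equation}

For (1), take $F$ of multidegree $\md+\me$, with $\me$ so large that $H^1(F^T)=0$ for all $T$. The right hand side of \eqref{eq:rado} is then $\max_T\chi(T)$. Every $L$ satisfies $h^0(L)\geq h^0(L^T)\geq\chi(T)$, so this is the general value.

For (2), take $F=\omega_X$ and $\me=\md$. Then $F^T=\omega_T$, and Serre duality gives the first formula. The second follows, because $h^1(\cO_T)-d_T=\gamma(T)-\chi(M|_T)$ and $\chi(M)=\chi(M|_T)+\chi(T^c)$.
\end{proof}

\section{The optimal bound}\label{sec:bound}

In this section, we prove Theorem~\ref{thm:main1}. Throughout, $g\geq3$ and $1\le d\le g-1$.

\subsection{Numerical considerations}
For an integer $n\geq1$ put
\[
c(n)=\left\lceil\frac{(2n-1)s}{2d}\right\rceil .
\]
We will see that having $n$ sections supported on a proper connected subcurve imposes at least $n+c(n)$ conditions. The next lemma finds the cheapest way to distribute sections among several subcurves.

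\begin{lma}\label{lma:numerical}
The minimum of $\sum_i\big(n_i+c(n_i)\big)$ over all ways of writing $n=n_1+\dots+n_m$ with positive integers $n_i$ is $\lceil n\kappa\rceil$.
\end{lma}

\begin{proof}
This is clear if $s=0$. Let $s>0$, let $b,t,q$ be as in \eqref{eq:kappa}, and put $\beta=b+1/q$. Then $\kappa=1+1/\beta$, and we must show that the minimum of $\sum c(n_i)$ is $\lceil n/\beta\rceil$. For an integer $a\geq1$, the inequality $c(n)\le a$ is equivalent to $n\le N(a)$, where
\[
N(a)=\left\lfloor\frac{ad}{s}+\frac12\right\rfloor=ab+j,\qquad j=\left\lfloor\frac{at}{s}+\frac12\right\rfloor .
\]

We claim that $N(a)\le\beta a$, that is, $jq\le a$. This is clear if $j=0$. It is also clear if $q=1$, since $t\le s$. Otherwise $a\geq(2j-1)s/2t>(2j-1)(q-1)$, and so
\[
a\geq(2j-1)(q-1)+1=jq+(j-1)(q-2)\geq jq.
\]
Taking $a=c(n_i)$ gives $c(n_i)\geq n_i/\beta$, and hence $\sum c(n_i)\geq\lceil n/\beta\rceil$.

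Conversely, $N(a)\geq ab$ for all $a$, and $N(q)\geq bq+1$. Thus $N(a)=\lfloor\beta a\rfloor$ for $1\le a\le q$. It follows that $c(n')\le\lceil n'/\beta\rceil$ for $1\le n'\le bq+1$. Write $n=l(bq+1)+n'$ with $n'$ in this range, and take $l$ parts equal to $bq+1$ and one equal to $n'$. Then $\sum c(n_i)\le lq+\lceil n'/\beta\rceil=\lceil n/\beta\rceil$.
\end{proof}

\subsection{The upper bound}

\begin{prop}\label{prop:upper}
Let $X$ be stable and $\md$ semistable. If $W^r_{\md}(X)$ is not empty, then its dimension is at most $D(g,d,r)$.
\end{prop}

\begin{proof}
For $[L]\in W^r_{\md}(X)$, let $Y$ be the support of a general section, so that $H^0(L)=H^0(L^Y)$. Let $Y_1,\dots,Y_m$ be the connected components of $Y$. Put $n_i=h^0(L^{Y_i})\geq1$ and $n=\sum n_i\geq r+1$. There are finitely many possibilities for $Y$ and the $n_i$. So it suffices to bound the dimension of the set $B$ on which they take given values, and we may assume $B\neq\emptyset$. By Corollary~\ref{cor:codim},
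\[
\dim B\le g-\sum_i\big(n_i-\chi(Y_i)\big).
\]
If $Y=X$, this gives $\dim B\le g-n-s\le d-r$.

If $Y\neq X$, then $k_{Y_i}\geq1$ for all $i$. Moreover $\deg L^{Y_i}\geq n_i-1$ by Proposition~\ref{prop:full}(2). Lemma~\ref{lma:semistable} now gives $s(n_i-\frac12)\le-d\,\chi(Y_i)$, that is, $-\chi(Y_i)\geq c(n_i)$. By Lemma~\ref{lma:numerical},
\[
\dim B\le g-\lceil n\kappa\rceil\le g-\lceil(r+1)\kappa\rceil. \qedhere
\]
\end{proof}

\begin{rmk}\label{rmk:sheaves}
The bound extends to semistable torsion-free sheaves of rank one and degree $d$. Such a sheaf is $\nu_*L$, for a partial normalization $\nu\colon X'\to X$ and a line bundle $L$ on $X'$. Semistability says that $\chi(L^Y)\le-s\,w_{\nu(Y)}/(2g-2)$ for all subcurves $Y\subset X'$. Here $w_{\nu(Y)}=2g(Y)-2+\ell_Y$, where $\ell_Y$ is the number of smooth points of $Y$ lying over nodes of $X$. So the second inequality of Lemma~\ref{lma:semistable} holds with $\ell_Y$ in place of $k_Y$. If $X'\neq X$, then $\ell_Y\geq1$ for every non-empty $Y$, and $\dim\Pic(X')\le g$. Corollary~\ref{cor:codim} does not use connectedness of the ambient curve. Hence the proof above shows that, for each $X'\neq X$ and each semistable multidegree on it, the locus $h^0\geq r+1$ has dimension at most $g-\lceil(r+1)\kappa\rceil$.
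\end{rmk}

\subsection{Sharpness}
The extremal curves are assembled from rational curves with elliptic tails. Such curves serve in \cite{Chr2} as counterexamples to the classical Clifford inequality.

\begin{prop}\label{prop:sharp}
If $D(g,d,r)\geq0$, then there are a stable curve $X$ of genus $g$ and compact type, and a semistable $\md$ of total degree $d$, with $\dim W^r_{\md}(X)=D(g,d,r)$.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:upper}, it is enough to find a family of dimension at least $D(g,d,r)$.

Suppose first that $D(g,d,r)=d-r$. Let $X$ be a copy of $\mathbb P^1$ with $g$ elliptic tails. Let $\md$ be $d$ on $\mathbb P^1$ and $0$ on the tails. It is semistable by Lemma~\ref{lma:tails}. Consider the line bundles that are arbitrary on $d-r$ fixed tails and trivial on the others. Every section of $\cO_{\mathbb P^1}(d)$ that vanishes at the nodes of the former tails extends to $X$. So these line bundles have $h^0\geq r+1$, and they form a family of dimension $d-r$.

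Now suppose that $D(g,d,r)>d-r$. Then $s>0$. Choose $r+1=n_1+\dots+n_m$ attaining the minimum in Lemma~\ref{lma:numerical}, and put
\[
g_i=n_i+c(n_i)\geq2,\qquad g_0=g-\sum_{i=1}^m g_i=D(g,d,r).
\]
Let $T_i$ be a smooth rational curve $P_i$ with $g_i$ elliptic tails. Form $X$ by attaching each $P_i$ at one further point to a smooth curve $C$ of genus $g_0$.

The curve $X$ is stable unless $g_0=0$ and $m\le2$. In that case
\[
g=\sum g_i\geq r+1+\left(r+1-\frac m2\right)\frac sd\geq1+\frac{r(g-1)}{d}.
\]
This gives $d-r\geq0=D(g,d,r)$, contrary to our assumption.

Let $\md$ be $n_i$ on $P_i$, zero on the elliptic tails of the $T_i$, and $d-r-1$ on $C$. The tail $T_i$ satisfies \eqref{eq:tail} by the definition of $c(n_i)$. So $\md$ is semistable by Lemma~\ref{lma:tails}. If $L$ is trivial on the elliptic tails of all $T_i$, then
\[
h^0(L^{T_i})=h^0(\cO_{\mathbb P^1}(n_i-1))=n_i,
\]
and thus $h^0(L)\geq r+1$. Since $L|_C$ is arbitrary, this is a family of dimension $g_0$.
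\end{proof}

\section{Irreducible components of effective loci}\label{sec:components}

In this section, $X$ is any connected nodal curve and $\md$ any multidegree. We abbreviate $W=W_{\md}(X)$ and $W_Y=W_{\md,Y}(X)$. We start with a form of \cite[Proposition 2.1]{CE}.

\begin{lma}\label{lma:cover}
The locus $W$ is the union of the irreducible closed sets $W_Y$, taken over the non-empty connected subcurves $Y$ with $\md^Y$ effective.
\end{lma}

\begin{proof}
We have $W_Y\subset W$ since $L^Y\subset L$. Conversely, let $Y$ be a connected component of the support of a non-zero section of $L$. Then $L^Y$ has a section of full support, and Proposition~\ref{prop:full}(1) applies.
\end{proof}

\begin{rmk}
The lemma already answers the question in \cite[Section 5.2]{Chr} of when $W$ is empty, and it does so in every degree. Namely, $W=\emptyset$ if and only if the components of $X$ can be ordered so that
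\[
d_{X_i}<|X_i\cap(X_1\cup\dots\cup X_{i-1})|\qquad\text{for all } i.
\]
Given such an order, $\md^Y$ is negative on the first component of any $Y\neq\emptyset$. Conversely, if no $\md^Y$ is effective, choose $X_i$ to be a component on which $\md^Y$ is negative, for $Y=(X_1\cup\dots\cup X_{i-1})^c$. This is Dhar's burning procedure, used in a similar way in \cite{CLM, Chr2}.
\end{rmk}

\begin{thm}\label{thm:components}
We have $W\neq\Pic^{\md}(X)$ if and only if $\chi(Y)\le0$ for all subcurves $Y$. In this case the irreducible components of $W$ are exactly the $W_Y$ with $Y$ admissible. Such a $W_Y$ has codimension $1-\chi(Y)$. Its general member has a unique non-zero section up to scaling, and the support of this section is $Y$.
\end{thm}

\begin{proof}
The first claim is Proposition~\ref{prop:general}(1). Assume from now on that $W\neq\Pic^{\md}(X)$.

By Lemma~\ref{lma:cover}, any component of $W$ is of the form $W_Y$, with $Y$ connected and satisfying (a). Suppose that all its members have $h^0\geq2$. For fixed $v$, consider the line bundles $L(p'-p)$, where $[L]\in W_Y$ and $p,p'\in X_v$ are smooth points of $X$. They form an irreducible subset of $W$ that contains $W_Y$, and hence equals it. The classes $\cO_X(p'-p)$, for all $v$, generate the group of line bundles of multidegree zero. So $W_Y=\Pic^{\md}(X)$, a contradiction.

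Therefore a general $[L]\in W_Y$ has $h^0(L^Y)=h^0(L)=1$. Proposition~\ref{prop:general}(2), applied to $\md^Y$, gives (b). By Proposition~\ref{prop:full}(3), $W_Y$ has codimension $1-\chi(Y)$. For $Z\supset Y$ we have
\[
W_Y\subset\pi_Z^{-1}\left(W_{\md^Z}(Z)\right)\subset W,
\]
so $W_Y$ is a component of the middle term. By \eqref{eq:determinantal}, $1-\chi(Y)\le1-\chi(Z)$, which is (c).

Conversely, let $Y$ be admissible. Taking $T=Y$ in (b) shows that $Y$ is connected. Consider the open set
\[
U=\left\{[L]\in\Pic^{\md}(X)\mid h^0(L|_{Y^c})=0\text{ and }h^0(L^Z)=0\text{ for all }Z\subsetneq Y\right\}.
\]
Every non-zero section of a line bundle in $U$ has support $Y$. So $W\cap U\subset W_Y$ by Proposition~\ref{prop:full}(1). It remains to show that $W_Y\cap U\neq\emptyset$, since then $W_Y$ is a component and the claim on supports holds.

By (a), (b) and Proposition~\ref{prop:general}(2), a general $[M]\in A_{\md^Y}(Y)$ has a one-dimensional space of sections, spanned by a section of full support. For $T\subset Y^c$, the sheaf $(L|_{Y^c})^T$, formed on the curve $Y^c$, is $L^{Y\cup T}/L^Y$. Its Euler characteristic is $\chi(Y\cup T)-\chi(Y)$, which is at most $0$ by (c). By Proposition~\ref{prop:general}(1), there is a line bundle $M'$ of multidegree $\md|_{Y^c}$ on $Y^c$ without non-zero sections. Any $L$ with $L^Y\simeq M$ and $L|_{Y^c}\simeq M'$ lies in $W_Y\cap U$.
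\end{proof}

\section{Components of expected dimension}\label{sec:expected}

In this section, $X$ is stable and $\md$ is effective and semistable, with $1\le d\le g-1$. By Lemma~\ref{lma:semistable} and Theorem~\ref{thm:components}, $W=W_{\md}(X)$ is a proper subset of $\Pic^{\md}(X)$. Its expected codimension is $s+1$. The Abel locus $A=A_{\md}(X)$ is a component of $W$ if and only if $\gamma(T)+\chi(T^c)\le1$ for all subcurves $T$.

\subsection{Degrees at least \texorpdfstring{$g-4$}{g-4}}
When $A$ is not a component, we look for one among the components that contain $A$. Recall that a \emph{circuit} in a family of vectors is a minimal linearly dependent subfamily.

\begin{prop}\label{prop:expected}
If $d\geq g-4$, then $W$ has an irreducible component of dimension $d$.
\end{prop}

\begin{proof}
As $W$ is not empty, the case $s=0$ follows from \eqref{eq:determinantal}. So let $1\le s\le3$. Then $\chi(Y)\le-1$ for all $Y\neq\emptyset$. Let $[M]\in A$ be general, and put $V=H^0(M)$ and $n=\dim V$. If $n=1$, then $X$ is admissible by Proposition~\ref{prop:general}(2), and we are done. Assume $n\geq2$.

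\emph{Step 1: a description of $A$.} By Proposition~\ref{prop:general}(2), the function $f(T)=h^1(\cO_T)-d_T$ has maximum $h^1(M)=n+s$. Take a minimal subcurve attaining it, with connected components $T_1,\dots,T_m$, and put $\delta_i=f(T_i)$. Since $f$ is additive on disjoint unions, we have $\sum\delta_i=n+s$, and $f(T')<\delta_i$ for all $T'\subsetneq T_i$. In particular $\delta_i\geq1$. Let $A_i=A_{\md|_{T_i}}(T_i)$. By Propositions~\ref{prop:general}(2) and \ref{prop:full}(3), a general member of $A_i$ has $h^1=\delta_i$ and $h^0=1$, and $A_i$ has codimension $\delta_i$. Thus $H^0(M|_{T_i})$ is spanned by a section of full support.

For $I\subset\{1,\dots,m\}$ put
\[
B_I=\left\{[L]\in\Pic^{\md}(X)\mid [L|_{T_i}]\in A_i\text{ for all }i\in I\right\},\qquad Z_I=\Big(\bigcup_{i\notin I}T_i\Big)^c,
\]
and $V_I=H^0(M^{Z_I})\subset V$. The set $B_I$ is closed and irreducible of codimension $\delta_I=\sum_{i\in I}\delta_i$. As $A$ has codimension $n+s$ and lies in $B_{\{1,\dots,m\}}$, the two coincide. Consequently $A$ and $B_I$ have the same image under restriction to $Z_I$. Since $M$ is general,
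\begin{equation}\label{eq:same}
h^0(L^Z)=h^0(M^Z)\qquad\text{for general }[L]\in B_I\text{ and all }Z\subset Z_I.
\end{equation}
In particular $B_I\subset W$ whenever $V_I\neq0$. As $B_\emptyset=\Pic^{\md}(X)$, we get $V_\emptyset=0$. So $V$ embeds in $\bigoplus_iH^0(M|_{T_i})\simeq K^m$, and $V_I=V\cap K^I$. Let $x_1,\dots,x_m$ be the images of the standard basis vectors in $Q=K^m/V$. Then $V_I\neq0$ if and only if $(x_i)_{i\in I}$ is dependent.

\emph{Step 2: if $I$ is a circuit, then $B_I$ is a component of $W$.} Consider the set $U$ of line bundles $L$ such that $h^0(L^{Z_J})=0$ for all independent $J$, and such that for each $i$ every non-zero section of $L|_{T_i}$ has full support. It is open and contains $[M]$. Let $\sigma$ be a non-zero section of some $L$ in $U$. The set $J$ of those $i$ with $\sigma|_{T_i}\neq0$ is dependent, and $[L]\in B_J$ by Proposition~\ref{prop:full}(1). Hence $W\cap U$ is the union of the sets $B_I\cap U$ over all circuits $I$. Each of them contains $[M]$. None contains another, because $B_I\subset B_{I'}$ only if $I'\subset I$. This proves the claim.

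\emph{Step 3: there is no partition $\{1,\dots,m\}=I_1\sqcup I_2$ into non-empty sets such that the spans of $(x_i)_{i\in I_1}$ and $(x_i)_{i\in I_2}$ meet only in $0$.} Given such a partition, we have $V=V_{I_1}\oplus V_{I_2}$. Let $Y_j\subset Z_{I_j}$ be the support of a general element of $V_{I_j}$. As $V$ contains a section of full support, both $Y_j$ are non-empty and $Y_1\cup Y_2=X$. Apply \eqref{eq:same} to the subcurves of $Y_j$. It shows that a general $[L]\in B_{I_j}$ has a section with support $Y_j$, and that $h^0(L^{Y_j})=\dim V_{I_j}$. By Corollary~\ref{cor:codim},
\[
\delta_{I_j}\geq\dim V_{I_j}-\chi(Y_j).
\]
Adding the two inequalities gives $\chi(Y_1)+\chi(Y_2)\geq-s=\chi(X)$. By \eqref{eq:supermodular},
\[
\chi(Y_1\wedge Y_2)\geq|(Y_1-Y_2)\cap(Y_2-Y_1)|\geq0.
\]
This forces $Y_1\wedge Y_2=\emptyset$, and then $Y_1\cap Y_2=\emptyset$. But $X$ is connected.

\emph{Step 4: the choice of a circuit.} We have
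\[
\dim Q+\sum_i(\delta_i-1)=s\le3.
\]
So a circuit $I$ that has $\dim Q+1$ elements and contains every $i$ with $\delta_i>1$ satisfies $\delta_I=s+1$. By Step 2, it suffices to find one. Since $m\geq n\geq2$, Step 3 shows that no $x_i$ is zero.

If $\dim Q=1$, at most two indices are prescribed, and any two of the vectors form a circuit.

If $\dim Q=2$, at most one index is prescribed. By Step 3 the $x_i$ span at least three distinct lines. So each $x_i$ lies in a circuit with three elements.

If $\dim Q=3$, no index is prescribed. Say $x_1,x_2,x_3$ is a basis. If some $x_i$ has three non-zero coordinates, it forms a circuit with the basis. Otherwise, by Step 3, two of the vectors have exactly two non-zero coordinates, in different pairs of positions. After renumbering, they are $x_4\in\langle x_1,x_2\rangle$ and $x_5\in\langle x_1,x_3\rangle$. Then $x_2,x_3,x_4,x_5$ is a circuit.
\end{proof}

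\subsection{Counterexamples in lower degrees}

\begin{ex}\label{ex:genus6}
Let $X$ be a copy of $\mathbb P^1$ with three smooth tails of genus $2$, so that $g=6$. Let $\md$ be $1$ on $\mathbb P^1$ and $0$ on the tails. It is effective, and semistable by Lemma~\ref{lma:tails}. On each tail, a section of $L$ is either zero or nowhere zero. A non-zero section is therefore non-zero on $\mathbb P^1$, where it vanishes at no more than one node. It follows that $L$ is effective exactly if it is trivial on at least two tails. Thus $W$ is a union of three abelian surfaces, whereas $d=1$.
\end{ex}

\begin{rmk}\label{rmk:gap}
Example~\ref{ex:genus6} contradicts the second assertion of \cite[Theorem 1.2]{Chr}. The proof given there uses that $A_{\md}(X)$ is a divisor for every effective semistable $\md$ of total degree $g-1$. This is part of \cite[Theorem 3.6]{CE}, and is attributed in that paper to \cite[Proposition 3.2.1]{Cap09}. It fails for the multidegree $(0,2,0)$ on a chain of three elliptic curves, where $A_{\md}(X)$ is a curve and $g-1=2$. What is missing is condition (b). The irreducibility of the Theta divisor for \emph{stable} multidegrees \cite[Theorem 3.1.2]{Cap09} is not affected, since in that case (c) forces $Y=X$.
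\end{rmk}

\begin{prop}\label{prop:counter}
Let $1\le d\le g-5$ and $(g,d)\neq(8,3),(9,3),(10,4)$. There are a stable curve $X$ of genus $g$ and an effective semistable $\md$ of total degree $d$ such that all components of $W_{\md}(X)$ have dimension greater than $d$.
\end{prop}

\begin{proof}
Here $s\geq4$. Put $x=d/s$. We first find integers $c_1,c_2,c_3\geq1$ and $a_1,a_2,a_3\geq0$ with
\begin{equation}\label{eq:data}
\sum c_i=s-1,\qquad\sum a_i=d-1,\qquad a_i\geq xc_i-\tfrac12 .
\end{equation}
Let $\epsilon(c)=\lceil xc-\frac12\rceil-xc$, which is less than $\frac12$. Choose $c_1,c_2$ as follows.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c}
x&(c_1,c_2)&\epsilon(c_1)+\epsilon(c_2)\\ \hline
x<1/6&(\lfloor1/2x\rfloor,1)&<-1/2\\
1/6\le x\le1/2&(1,1)&-2x\\
1/2<x\le3/4&(2,2)&2-4x\\
3/4<x<5/6&(1,3)&3-4x\\
5/6\le x\le3/2&(1,1)&2-2x\\
3/2<x&(1,1)&<1
\end{array}
\]
The integer $c_3=s-1-c_1-c_2$ is positive. Indeed, in the first row $s>6$ and $c_1\le s/2$. In the third and fourth rows $s\geq6$, because we excluded $(d,s)=(3,4),(3,5),(4,5)$. In all rows $\epsilon(c_1)+\epsilon(c_2)\le x-\frac12$. Hence
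\[
\sum\left\lceil xc_i-\tfrac12\right\rceil=d-x+\sum\epsilon(c_i)<d,
\]
and we can choose $a_i$ as in \eqref{eq:data}.

Let $X$ be a smooth rational curve $P$ with three smooth tails $T_i$ of genus $a_i+c_i+1$. It is stable of genus $d+s+1=g$. Let $\md$ be $1$ on $P$ and $a_i$ on $T_i$. Condition \eqref{eq:tail} for $T_i$ amounts to $a_i-\frac12\le x(c_i+1)$ and $xc_i\le a_i+\frac12$. The second inequality is part of \eqref{eq:data}. The first holds since
\[
a_i=d-1-\sum_{j\neq i}a_j\le d-x\sum_{j\neq i}c_j=x(c_i+1).
\]
So $\md$ is semistable by Lemma~\ref{lma:tails}.

An admissible subcurve is connected, and by (a) it contains at least two of the tails if it contains $P$. The curve $X$ itself violates (b) for $T=T_1\cup T_2\cup T_3$, since $\chi(P)=-1$. This leaves only the subcurves $T_i$ and $T_i^c$, for which
\[
1-\chi(T_i)=c_i+2\le s-1,\qquad1-\chi(T_i^c)=s+1-c_i\le s.
\]
By Theorem~\ref{thm:components}, every component of $W$ has dimension at least $g-s=d+1$.
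\end{proof}

\end{document}
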